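\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{pkt}[Theorem]{}
\newtheorem{construction}[Theorem]{Construction}

\newcommand{\sH}{{\mathcal H}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\age}{{\rm age}}

\title[Finiteness for maximal automorphisms]{Finiteness of Calabi-Yau 3-manifolds with maximal automorphisms, and ball quotients without them}
\author{Claude}
\date{Autonomous unpublished manuscript}

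\begin{document}

\begin{abstract}
Let $X$ be a non-rigid Calabi-Yau 3-manifold with a maximal automorphism $\alpha$ whose action on $H^3(X,\C)$ is different from $\pm\id$. Rohde proved that $F^2(\sH^3)$ is then constant, that the period domain is a ball with dense $CM$ points, and that maximally unipotent monodromy is impossible. We show that $X/\langle\alpha\rangle$ is rationally connected if $\alpha$ has finite order, and that up to flops such $X$ form only finitely many deformation types. Moreover we derive the density of $CM$ points, the arithmeticity of the monodromy and the Jordan type of all monodromy logarithms from the constancy of $F^2(\sH^3)$ alone. An example with $h^{2,1}=2$ shows that this hypothesis is strictly weaker than Rohde's.
\end{abstract}

\maketitle

\section*{Introduction}

An automorphism of a Calabi-Yau 3-manifold $X$ is maximal if it extends fiberwise to the Kuranishi family. We call it \emph{non-real} if its action on $H^3(X,\C)$ is not $\pm\id$. Rohde \cite{Ro} showed that a non-real maximal automorphism acts with order 3, 4 or 6 on $H^3(X,\C)$ and makes the bundle $F^2(\sH^3)$ constant. He concluded that the period domain is a ball, that $CM$ fibers are dense and that there is no maximally unipotent monodromy. Later work has studied examples and related cyclic covers (see \cite{GvG}, \cite{Ga}, \cite{SXZ}, \cite{YZ}), and a moduli space of Calabi-Yau threefolds birational to a 12-dimensional ball quotient is described in \cite{JS}. We improve Rohde's theorem in two directions.

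Our main result passes from the finite list of actions to the manifolds themselves. \emph{If $h^{2,1}(X)>0$ and $\alpha$ is a non-real maximal automorphism of finite order, then $X/\langle\alpha\rangle$ is rationally connected. Up to flops there are only finitely many deformation types of such $X$} (Theorems \ref{RC} and \ref{finite}). Boundedness is known for fibered Calabi-Yau 3-manifolds (see \cite{EFGMS}), but here no fibration is assumed. The new ingredient is a positivity property of the Lefschetz formula, which forces $X$ to be rigid if the quotient is not uniruled. It allows us to apply the boundedness theorem of Han and Jiang \cite{HJ}. The Lefschetz formula was applied to automorphisms of prime order with isolated fixed points by Favale \cite{Fa}. The method of studying uniruledness of such quotients by ages and holonomy is due to Koll\'ar and Larsen \cite{KL}.

Secondly, we remove the automorphism from Rohde's Hodge-theoretic conclusions. \emph{If $X$ is not rigid and $F^2(\sH^3)$ is constant, then an imaginary quadratic field acts on the $VHS$, the $CM$ fibers are dense, the monodromy group is arithmetic, and every nonzero monodromy logarithm has rank 2 and square 0} (Sections 2 and 3). This part uses standard methods and is close to the theory of Hermitian variations of Friedman and Laza \cite{FL}. It is a true generalization, since \emph{there is a simply connected $X$ with $h^{2,1}(X)=2$ and constant $F^2(\sH^3)$ which has no non-real maximal automorphism} (Theorem \ref{example}). For $h^{2,1}=1$, Cynk and van Straten \cite{CvS} had found two families with a Picard-Fuchs operator of order 2 for which they knew no maximal automorphism explaining it.

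The finiteness theorem is not effective, and we do not determine the largest possible value of $h^{2,1}(X)$. We also leave finiteness open for rigid $X$, and for $X$ all of whose non-real maximal automorphisms have infinite order. Note that an automorphism of $X$ has finite order precisely when it preserves an ample class.

\tableofcontents

\section{An example without non-real maximal automorphisms}

By a Calabi-Yau 3-manifold we mean a compact K\"ahler 3-manifold $X$ with a nowhere vanishing holomorphic 3-form $\Omega$ and $h^{1,0}=h^{2,0}=0$. It is projective. The base of its Kuranishi family $\sX\to B$ is a small ball of dimension
$$n=h^{2,1}(X).$$
The bundle $F^2(\sH^3)$ is called constant if the subspace $F^2H^3(\sX_b,\C)$ of $H^3(X,\C)$ does not depend on $b\in B$. We write $Q$ for the cup product on $H^3(X,\Q)$, take integral cohomology modulo torsion, and put $\xi=\exp(2\pi i/3)$.

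\begin{Theorem}[Rohde]\label{rohde}
Let $\alpha$ be a non-real maximal automorphism of $X$. Then $F^2(\sH^3)$ is constant, and $\alpha^*$ acts on $F^2H^3(X,\C)$ as a scalar $\eta$, which is a root of unity of order $3$, $4$ or $6$.
\end{Theorem}
\begin{proof}
(see \cite{Ro}, Section 4)
\end{proof}

Our example is a quotient of the product of a $K3$ surface and an elliptic curve by the alternating group $A_4$. Quotients of such products by non-abelian groups are studied in \cite{OS}.

\begin{construction}
Let $T=\{u_1u_2u_3=1\}\subset(\C^*)^3$. Let $P\supset T$ be the toric del Pezzo surface of degree 6, whose anticanonical polygon is the hexagon with vertices $u_j^{\pm1}$. The function
$$f=\sum_{j=1}^3\xi^j(u_j^2-u_j^{-2})$$
defines a curve $D\in|-2K_P|$.

We check that $D$ is smooth. All six vertex monomials occur in $f$, and on each boundary curve $D$ is given by a binomial of degree 2. Thus $D$ is smooth along the boundary. At a singular point in $T$ the three numbers $u_j\partial f/\partial u_j$ coincide. Hence $s_j=u_j^2+u_j^{-2}$ equals $\mu\xi^{-j}$ for some $\mu$. The identity $s_1^2+s_2^2+s_3^2-s_1s_2s_3=4$ on $T$ gives $\mu^3=-4$. The summands $b_j$ of $f$ satisfy $b_j^2=\mu^2-4\xi^{2j}$. But $\sum b_j=0$ implies $(\sum b_j^2)^2=2\sum b_j^4$, that is $9\mu^4=6\mu^4$. This is impossible.

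Therefore the double cover $S:w^2=f$ of $P$ is a $K3$ surface, with 2-form $\omega_S=du_1\wedge du_2/(u_1u_2w)$. The group $V=T[2]\cong(\Z/2)^2$ acts symplectically on $S$ by changing signs of the $u_j$ and fixing $w$. Moreover
$$g(u_1,u_2,u_3,w)=(u_2,u_3,u_1,\xi w)$$
is an automorphism of order 3 with $g^*\omega_S=\xi^2\omega_S$. Put $G=V\rtimes\langle g\rangle\cong A_4$. On $P$ the element $g$ fixes only the three points of $T$ with $u_1=u_2=u_3$. They lie on $D$, so $g$ has exactly three fixed points on $S$. Since they are isolated, the eigenvalues of $g$ at each of them are $(\xi,\xi)$.
\end{construction}

\begin{construction}
Let $E=\C/\Z[\xi]$. Let $g$ act on $E$ by $z\mapsto\xi z$, and let $V$ act by translations through a $g$-equivariant isomorphism $V\cong E[2]$. The diagonal action of $G$ on $S\times E$ preserves $\omega_S\wedge dz$. The group $V$ acts freely, and $g$ has nine fixed points on $\tilde X=(S\times E)/V$, with eigenvalues $(\xi,\xi,\xi)$. Blowing up the nine singular points of $\tilde X/\langle g\rangle$ gives a projective crepant resolution $X$ with exceptional divisors $\bP^2$. For the rest of this section $X$ denotes this manifold.
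\end{construction}

Put $M=H^2(S,\Z)$. Recall that a symplectic involution of a $K3$ surface has eight fixed points, and that its anti-invariant lattice is $E_8(-2)$ (see \cite{Mo1}, Section 5).

\begin{proposition}\label{hodge}
The manifold $X$ is a simply connected Calabi-Yau 3-manifold with $h^{1,1}=14$ and $h^{2,1}=2$, and its bundle $F^2(\sH^3)$ is constant.
\end{proposition}
\begin{proof}
There are no $G$-invariant holomorphic 1-forms or 2-forms on $S\times E$, so $X$ is a Calabi-Yau 3-manifold. The space $\tilde X/\langle g\rangle$ is the quotient of $S\times\C$ by $\frac12\Z[\xi]\rtimes\langle\xi\rangle$. This group is generated by its elements of order 3, and these have fixed points. By \cite{Ar} the quotient is simply connected, and hence so is $X$.

By the topological Lefschetz formula, the elements of order 2 and 3 in $G$ have traces 6 and 1 on $M$. Thus $M^V$ has rank 10 and $M^G$ has rank 4. This gives $h^{1,1}(X)=4+1+9$. Moreover the $\xi^2$-eigenspace $U$ of $g^*$ on $M^V\otimes\C$ has dimension 3. It contains $\omega_S$ and lies in $H^{2,0}(S)\oplus H^{1,1}(S)$. From
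\begin{equation}\label{H3}
H^3(X,\Q)=(M^V\otimes H^1(E,\Q))^g
\end{equation}
we obtain $F^2H^3(X,\C)=U\otimes dz$ and $h^{2,1}(X)=2$.

The fixed locus of $G$ in the Kuranishi space of $S$ is smooth of dimension $\dim H^1(S,T_S)^G=2$. Over it the construction yields a deformation of $X$, whose period map is an immersion by the local Torelli theorem for $S$. So this deformation is the Kuranishi family of $X$, and $F^2=U\otimes dz$ is constant on it.
\end{proof}

\begin{lemma}\label{lattice}
Let $v,v'$ generate $V$. There are $m_1,m_2\in M^v$ with
$$(m_1+v'm_1,\,m_2+v'm_2)\notin4\Z.$$
\end{lemma}
\begin{proof}
Let $A\subset M\otimes\Q$ be the subspace on which $v=1$ and $v'=-1$. It is negative definite of dimension $(22+6-6-6)/4=4$. The orthogonal projection $p:M^v\to A$ is given by $p(m)=\frac12(m-v'm)$. Since
$$(m_1,m_2)=(p(m_1),p(m_2))+\tfrac14(m_1+v'm_1,m_2+v'm_2),$$
it suffices to show that the lattice $p(M^v)$ is not integral.

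Its dual lattice in $A$ is $L=A\cap(M^v)^*$. As $M$ is unimodular and $M^v$ is primitive, each $z\in L$ has the form $z=\frac12(m+vm)$ with $m\in M$. Let $S_1$ be the $K3$ surface resolving $S/\langle v\rangle$. Let $q$ be the double covering of $S_1$ by the blowing up of $S$ in the fixed points of $v$. Then $q^*q_*m=2z$. Hence $q_*m$ is anti-invariant under the symplectic involution of $S_1$ induced by $v'$. So $q_*m\in E_8(-2)$ and
$$(z,z)=\tfrac12(q_*m,q_*m)\in2\Z.$$
Thus $L$ is an even definite lattice of rank 4, and such a lattice is not unimodular. Therefore $L^*=p(M^v)$ is not integral.
\end{proof}

We identify homology and cohomology by Poincar\'e duality. Multiplication by $\xi$ on $H_1(E,\Z)=\Z[\xi]$ induces an automorphism $R$ of order 3 of the space \eqref{H3}. It acts on $F^2H^3(X,\C)$ as a non-real scalar.

\begin{proposition}\label{notint}
The map $R$ does not preserve $H^3(X,\Z)$.
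\end{proposition}
\begin{proof}
Let $v\in V$ act on $E$ as the translation by $\frac12$, and put $v'=gvg^{-1}$. Choose $m_1,m_2$ as in Lemma \ref{lattice} and put $x_i=m_i+v'm_i$.

The map $\tilde X\to E/E[2]$ is a fiber bundle with fiber $S$. Over the loop given by the segment $[0,\frac12]$ it restricts to the mapping torus of $v$. By the Wang sequence, there is an integral 3-cycle on this mapping torus which cuts out $m_i$ on a fiber. Its preimage in $S\times E$ lies over two parallel circles in $E$ and has the class $m_i\otimes1+v'm_i\otimes1=x_i\otimes1$. Move the cycle in $\tilde X$ away from the nine fixed points and map it to $X$. We obtain $a_i\in H_3(X,\Z)$, whose preimage in $S\times E$ is
$$\sum_{j=0}^2g^jx_i\otimes\xi^j.$$
The intersection form on $H_1(E,\Z)$ satisfies $\langle1,\xi\rangle=1$ and $\langle1,\xi^2\rangle=-1$. Since $G$ has order 12, we get
$$\pm Q(a_1,Ra_2)=\frac1{12}\sum_{j,k}(g^jx_1,g^kx_2)\langle\xi^j,\xi^{k+1}\rangle=\frac{(x_1,x_2)-(x_1,gx_2)}4.$$
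The class $gm_2$ is $v'$-invariant and $gx_2=(1+v)gm_2$. Hence
$$(x_1,gx_2)=((1+v')m_1,(1+v)gm_2)=4(m_1,gm_2).$$
As $(x_1,x_2)\notin4\Z$, the number $Q(a_1,Ra_2)$ is not an integer.
\end{proof}

\begin{Theorem}\label{example}
There is a simply connected Calabi-Yau 3-manifold $X$ with $h^{1,1}=14$, $h^{2,1}=2$ and constant $F^2(\sH^3)$, all of whose maximal automorphisms act by $\pm\id$ on $H^3(X,\C)$.
\end{Theorem}
\begin{proof}
By Proposition \ref{hodge} it remains to exclude a non-real maximal automorphism $\alpha$. By Theorem \ref{rohde}, $\alpha^*$ would be a real linear combination of $\id$ and $R$. Being rational, it would be a non-real root of unity in $\Q[R]\cong\Q(\xi)$. Thus $\alpha^*=\pm R^{\pm1}$, which contradicts Proposition \ref{notint}.
\end{proof}

\section{Constant $F^2$-bundle and complex multiplication}

In this section we show that a constant $F^2$-bundle always comes from an imaginary quadratic field, even if no automorphism induces it. From now on $X$ is an arbitrary Calabi-Yau 3-manifold with $n\geq1$.

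\begin{pkt}\label{setup}
A \emph{complete algebraic family} for $X$ is a smooth projective family over a smooth connected quasi-projective variety $Z$, which has $X$ as a fiber and whose Kodaira-Spencer map is surjective at this fiber. A neighborhood of $[X]$ in the Hilbert scheme of a sufficiently ample embedding provides one. Let $\Gamma$ be its monodromy group on $H^3(X,\Z)$.

Assume that $F^2(\sH^3)$ is constant and put $W=F^2H^3(X,\C)$. By analytic continuation $F^2$ is a flat subbundle over all of $Z$, so $\Gamma$ preserves $W$ and $\overline W$. Up to sign, the Hermitian form $iQ(x,\bar y)$ has signature $(1,n)$ on $W$ and is positive on $H^{3,0}(X)$. Its positive lines form a ball $\B_n\subset\bP(W)$. By the local Torelli theorem, $b\mapsto H^{3,0}(\sX_b)$ is a local isomorphism $B\to\B_n$. In particular the generators $\Omega_b$ of the lines $H^{3,0}(\sX_b)$ fill an open subset of $W$.
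\end{pkt}

\begin{Theorem}\label{field}
The following conditions are equivalent:
\begin{enumerate}
\item The bundle $F^2(\sH^3)$ is constant.
\item There is an imaginary quadratic field $K\subset{\rm End}(H^3(X,\Q))$ whose two eigenspaces are $F^2H^3(\sX_b,\C)$ and its conjugate, for every $b\in B$.
\item Some non-scalar endomorphism of $H^3(X,\Q)$ preserves the Hodge decomposition of $\sX_b$ for every $b\in B$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Clearly (2) implies (3). That (3) implies (1) is Rohde's argument. The eigenvalue $c$ of the endomorphism on $H^{3,0}(\sX_b)$ does not depend on $b$. The $c$-eigenspace contains $\Omega_b$ and its derivatives, and these span $F^2H^3(\sX_b,\C)$. If $c$ were real, the endomorphism would be scalar. Hence $c$ is not real, and the eigenspace equals $F^2H^3(\sX_b,\C)$ for all $b$.

Now assume (1). Let $\mathfrak c$ be the centralizer of $\Gamma$ in the rational Lie algebra $\mathfrak{sp}(H^3(X,\Q),Q)$. The real operator $J$, which acts by $i$ on $W$ and by $-i$ on $\overline W$, lies in $\mathfrak c\otimes\R$. We claim that $\mathfrak c\otimes\C=\C J$.

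The theorem of the fixed part says that the Hodge components of a global flat section of a polarized $VHS$ over $Z$ are flat (see \cite{Sch}, Theorem 7.22). So it suffices to consider an element $A\in\mathfrak c\otimes\C$ which has type $(k,-k)$ for all $b$. After conjugation we have $k\geq0$.

If $k=0$, every $\Omega_b$ and every $\bar\Omega_b$ is an eigenvector of $A$. By \ref{setup}, $A$ is scalar on $W$ and on $\overline W$. Since $A$ lies in the symplectic Lie algebra, $A\in\C J$.

If $k=1$ or $k=2$, then $A$ kills all $\Omega_b$ and hence $W$. Thus the symmetric form $Q(Ax,y)$ is determined by its restriction to $\overline W$. For reasons of type, $Q(A\bar\Omega_b,\bar\Omega_b)=0$. The $\bar\Omega_b$ fill an open subset of $\overline W$, so $A=0$.

If $k=3$, the image of $A$ lies in $H^{3,0}(\sX_b)$ for all $b$. Since $n\geq1$, again $A=0$.

This proves the claim. Hence $tJ$ is rational for some $t\in\R^*$. Its square is $-t^2\,\id$, so $K=\Q[tJ]$ satisfies (2).
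\end{proof}

\begin{corollary}
If $F^2(\sH^3)$ is constant, the Kuranishi family of $X$ has a dense set of $CM$ fibers.
\end{corollary}
\begin{proof}
The projection to $W$ identifies $H^3(X,\Q)\otimes_K\C$ with $W$. Hence the points given by $K$-lines $\ell\subset H^3(X,\Q)$ are dense in $\B_n$, and their preimages are dense in $B$. At such a point the Hodge circle acts by scalars of $K\otimes\R$ on $\ell\otimes\R$ and on $\ell^\perp\otimes\R$. So the Hodge group lies in the $\Q$-torus $K^*\times K^*$.
\end{proof}

\section{Consequences for the monodromy}

By a \emph{degeneration} of $X$ we mean a smooth projective family of Calabi-Yau 3-manifolds over the punctured disc, whose fibers are deformation equivalent to $X$. Let $N$ denote the logarithm of the unipotent part of its monodromy on $H^3$. This section is devoted to the following refinement of the absence of maximally unipotent monodromy.

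\begin{Theorem}\label{mono}
Assume that $n\geq1$ and that $F^2(\sH^3)$ is constant.
\begin{enumerate}
\item The monodromy group $\Gamma$ of every complete algebraic family has finite index in the group $\Gamma_0$ of $K$-linear isometries of $(H^3(X,\Q),Q)$ which preserve $H^3(X,\Z)$.
\item For every degeneration, either $N=0$, or $N$ has rank $2$ and $N^2=0$.
\item If $n\geq2$, or if $X$ has a non-real maximal automorphism, there is a degeneration with $N\neq0$.
\end{enumerate}
\end{Theorem}

Let $\delta\in K$ be a square root of the discriminant of $K$. Define $h(x,y)\in K$ for $x,y\in H^3(X,\Q)$ by
$$Q(ax,y)={\rm Tr}_{K/\Q}(a\,h(x,y)/\delta)\quad\mbox{for all }a\in K.$$
Since $Q(ax,y)=Q(x,\bar ay)$, the form $h$ is Hermitian. It is a real multiple of the form in \ref{setup}, and $\Gamma_0$ is an arithmetic subgroup of its unitary group.

\begin{lemma}\label{iso}
Under either assumption of Theorem \ref{mono} (3), the form $h$ has a nonzero isotropic vector.
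\end{lemma}
\begin{proof}
If $n\geq2$, then $h(x,x)$ is an indefinite rational quadratic form in at least six variables, and Meyer's theorem applies. Let $n=1$ and let $\alpha$ be a non-real maximal automorphism. By Theorem \ref{rohde}, $\Z[\alpha^*]$ is the ring of integers of $K$, and it is $\Z[i]$ or $\Z[\xi]$. So $H^3(X,\Z)$ is a free module of rank 2 over this ring. As $Q$ is unimodular and $\delta$ generates the different, $h$ is integral and unimodular on this module. Being indefinite, it has determinant $-1$. Thus over $K$ it has a diagonal form $\langle a,-a\rangle$, which is isotropic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
(1) Choose a torsion-free subgroup $\Gamma_1\subset\Gamma_0$ of finite index. After replacing $Z$ by a finite \'etale cover we have $\Gamma\subset\Gamma_1$. The quotient $\Gamma_1\backslash\B_n$ is quasi-projective by \cite{BB}, and the period map $Z\to\Gamma_1\backslash\B_n$ is algebraic by Borel's theorem \cite{Bo}. By \ref{setup} it is dominant. For a dominant morphism of smooth connected varieties, the image of the fundamental group has finite index. Here this image is $\Gamma$.

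(2) The Kuranishi family is universal for all nearby fibers. So by analytic continuation the constancy of $F^2(\sH^3)$ is invariant under deformation, and $F^2$ and $\overline{F^2}$ are flat over the punctured disc. Hence
$$H^{3,0}\oplus H^{1,2}=F^3\oplus(F^1\cap\overline{F^2})$$
is a holomorphic subbundle. It defines a polarized $VHS$ of weight one on the same local system, namely that of the Weil intermediate Jacobians. The monodromy theorem in weight one gives $N^2=0$ (see \cite{Sch}, Theorem 6.1). Now $N$ preserves $F^2$ and is skew-Hermitian on it. So $N(F^2)$ is totally isotropic for a form of signature $(1,n)$, and has dimension at most 1. Since $N$ is real, its rank is 0 or 2.

(3) Take $Z$ as in (1) and a smooth compactification $\bar Z$ with normal crossing boundary. Assume that all degenerations have $N=0$. Then the local monodromies along the boundary have finite order, and hence are trivial. Locally near the boundary the period map therefore lifts to a bounded holomorphic map with values in $\B_n$. By the Riemann extension theorem and the maximum principle, it extends to $\bar Z\to\Gamma_1\backslash\B_n$. The image is compact and dense, so $\Gamma_1\backslash\B_n$ is compact. But the isotropic vector of Lemma \ref{iso} gives a cusp of this quotient (see \cite{BB}).
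\end{proof}

\section{The quotients by maximal automorphisms}

Let $\alpha$ be a non-real maximal automorphism of finite order. Every power of $\alpha$ is maximal. By Theorem \ref{rohde}, we can replace $\alpha$ by a suitable power and obtain:
\begin{equation}\label{norm}
\begin{gathered}
\mbox{the order of $\alpha$ is a power of $p$, and }\eta=\exp(2\pi i/m),\\
\mbox{where }(p,m)=(3,3)\mbox{ or }(p,m)=(2,4).
\end{gathered}
\end{equation}
A matrix of finite order with eigenvalues $\exp(2\pi ia_j)$, $0\leq a_j<1$, is said to have the exponents $a_j$ and the age $\sum a_j$. The next lemma can be extracted from the classification of canonical cyclic quotient singularities (see \cite{Mo2}, \cite{II}). We give a direct proof.

\begin{lemma}\label{ages}
Let $p,m,\eta$ be as in \eqref{norm}. Let $\gamma\in{\rm GL}_3(\C)$ have determinant $\eta$ and order a power of $p$. Assume that every nontrivial power of $\gamma$ has age at least $1$. Then the eigenvalues of $\gamma$ are either $\eta,\lambda,\bar\lambda$ with $\lambda\neq\pm1$, or the three cube roots of $\eta$.
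\end{lemma}
\begin{proof}
We have $\age(\gamma^u)\equiv u/m$ modulo $\Z$. For $u\equiv1\bmod m$ this gives
$$\age(\gamma^u)\geq1+\frac1m\quad\mbox{and}\quad\age(\gamma^{-u})\geq2-\frac1m.$$
The sum of these two ages is the number of eigenvalues of $\gamma$ different from 1. Hence 1 is not an eigenvalue, and $\age(\gamma^u)=1+\frac1m$ for all such $u$.

Write the exponents of $\gamma$ in lowest terms as $c_j/d_j$. If $d_j=2$, put $\epsilon_j=0$. Otherwise $m$ divides $d_j$, and we define $\epsilon_j=\pm1$ by $c_j\equiv\epsilon_j\bmod m$. Let $u$ run through the residues modulo the order of $\gamma$ with $u\equiv1\bmod m$. If $d_j\neq2$, the $j$-th exponent of $\gamma^u$ runs uniformly through the fractions $c/d_j\in(0,1)$ with $c\equiv\epsilon_j\bmod m$. So in all cases its mean value is
$$\frac12-\frac{(m-2)\epsilon_j}{2d_j}.$$
These three mean values add up to $1+\frac1m$. Therefore
\begin{equation}\label{sum}
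\frac{\epsilon_1}{d_1}+\frac{\epsilon_2}{d_2}+\frac{\epsilon_3}{d_3}=\frac1m.
\end{equation}

If one summand equals $1/m$, the eigenvalues are $\eta,\lambda,\bar\lambda$ with $\lambda\neq1$. The case $\lambda=-1$ could only occur for $m=4$, and then $\gamma^2$ would have age $\frac12$. So we may assume that all summands in \eqref{sum} are at most $1/(pm)$.

For $m=3$ all of them equal $\frac19$. The exponents lie in $\{\frac19,\frac49,\frac79\}$ and have the sum $\frac43$. So they are $(\frac19,\frac49,\frac79)$ or $(\frac49,\frac49,\frac49)$. The first triple gives the cube roots of $\eta$. For the second one, $\gamma^7$ has age $\frac13$.

For $m=4$ the summands are $(\frac18,\frac18,0)$ or $(\frac18,\frac1{16},\frac1{16})$. In the first case $\gamma^2$ has the exponents $(\frac14,\frac14,0)$. In the second case $\gamma^2$ has the exponents $(\frac14,a,a')$ with $a,a'\in\{\frac18,\frac58\}$, and $\det\gamma^2=-1$ forces $a=a'$. Then $\gamma^2$ or $\gamma^{10}$ has the exponents $(\frac14,\frac18,\frac18)$. In both cases some power has age $\frac12$, which is excluded.
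\end{proof}

\begin{proposition}\label{small}
Let $n\geq1$ and let $\alpha$ be a maximal automorphism satisfying \eqref{norm}. Then some nontrivial power of $\alpha$ has a fixed point at which its differential has age less than $1$.
\end{proposition}
\begin{proof}
Assume the contrary. At a fixed point $x$ of $\alpha$, the differential $\gamma_x$ has determinant $\eta$, since $\alpha^*\Omega=\eta\Omega$. So Lemma \ref{ages} applies to $\gamma_x$. In particular 1 is not an eigenvalue, and the fixed points are isolated. The Lefschetz formula of Atiyah and Bott \cite{AB} says that
$$\sum_s(-1)^s\,\tr(\alpha^*|H^{r,s}(X))=\sum_{\alpha(x)=x}\frac{\tr(\Lambda^r\gamma_x)}{\det(1-\gamma_x)}\qquad(r=0,\ldots,3).$$
For $r=0$ the left side is $1-\bar\eta\neq0$. Hence there is at least one fixed point.

We add the four formulas. The terms of $H^{0,0}$ and $H^{3,3}$ cancel. So do those of $H^{1,1}=H^2(X,\C)$ and $H^{2,2}=H^4(X,\C)$, which are dual rational representations of a finite group. By Theorem \ref{rohde} we are left with
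\begin{equation}\label{sign}
(1-n)(\eta-\bar\eta)=\sum_{\alpha(x)=x}\frac{\det(1+\gamma_x)}{\det(1-\gamma_x)}.
\end{equation}
In the two cases of Lemma \ref{ages}, the summand of $x$ equals
$$\frac{|1+\lambda|^2}{|1-\lambda|^2}\cdot\frac{1+\eta}{1-\eta}\qquad\mbox{and}\qquad\frac{1+\eta}{1-\eta},$$
respectively. Both are positive multiples of
$$\eta-\bar\eta=|1-\eta|^2\cdot\frac{1+\eta}{1-\eta}.$$
Thus \eqref{sign} gives $1-n>0$, a contradiction.
\end{proof}

\begin{Theorem}\label{RC}
Let $X$ be a Calabi-Yau 3-manifold with $h^{2,1}(X)>0$, and let $\alpha$ be a non-real maximal automorphism of finite order. Then $X/\langle\alpha\rangle$ is rationally connected.
\end{Theorem}
\begin{proof}
The quotient by a power of $\alpha$ dominates $X/\langle\alpha\rangle$, so we may assume \eqref{norm}. Let $\pi:X\to Y=X/\langle\alpha\rangle$ be the quotient map. Let $\Delta\geq0$ be the branch divisor, defined by $K_X=\pi^*(K_Y+\Delta)$. The pair $(Y,\Delta)$ is klt and $K_Y+\Delta\equiv0$.

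First we show that $Y$ is uniruled. If $\Delta\neq0$, put $Y'=Y$. If $\Delta=0$, then $Y$ is not canonical, by Proposition \ref{small} and the Reid-Tai criterion (see \cite{Re}, 4.11). In this case let $Y'\to Y$ be a projective birational morphism which extracts exactly one divisor of negative discrepancy (see \cite{BCHM}, Corollary 1.4.3). In both cases $-K_{Y'}$ is numerically equivalent to a nonzero effective $\Q$-divisor. General complete intersection curves lie in the smooth locus of $Y'$ and have negative degree with respect to $K_{Y'}$. By the theorem of Miyaoka and Mori \cite{MM}, $Y'$ is uniruled.

Let $\Sigma$ be a smooth projective model of the base of the maximal rationally connected fibration of $Y$. Then $\dim\Sigma\leq2$, and $\Sigma$ is not uniruled by \cite{GHS}. We have to show that $\Sigma$ is a point. There is an $\alpha$-invariant dominant rational map $X\dashrightarrow\Sigma$. Hence $h^{1,0}(\Sigma)=0$, and $\Sigma$ is not a curve.

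Assume that $\Sigma$ is a surface. By Castelnuovo's criterion it has a nonzero bicanonical form. Its pullback is a nonzero $\alpha$-invariant section $s$ of ${\rm Sym}^2\Omega_X^2$. Choose a Ricci-flat K\"ahler metric in an $\alpha$-invariant K\"ahler class. By uniqueness the metric is $\alpha$-invariant, and by the Bochner principle $s$ and $\Omega$ are parallel (see \cite{Be}). At a general point $s$ is a square. Hence locally everywhere $s=\sigma^2$ for a parallel nonzero $(2,0)$-form $\sigma$, which is unique up to sign.

The kernel of $\sigma$ is a line bundle in $T_X$. Let $\theta$ be the $(1,0)$-form which vanishes on its orthogonal complement and satisfies $\sigma\wedge\theta=\Omega$. Then $\sigma\wedge\bar\theta$ does not depend on the sign of $\sigma$. It is a global nonzero parallel form, and hence defines a nonzero class in $H^{2,1}(X)$. We have $\alpha^*\sigma=\pm\sigma$ and $\alpha^*\theta=\pm\eta\theta$ with the same sign. So this class has the eigenvalue $\bar\eta\neq\eta$, which contradicts Theorem \ref{rohde}.
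\end{proof}

\begin{example}
The hypothesis $h^{2,1}(X)>0$ cannot be dropped. Let $E=\C/\Z[\xi]$ and let $X$ be the well-known rigid Calabi-Yau 3-manifold which resolves $E^3/\langle\xi\rangle$. The map $\gamma(x,y,z)=(y,z,\xi x)$ induces an automorphism $\alpha$ of order 3 of $X$ with $\eta=\xi$. It is maximal because $X$ is rigid. The exponents of $\gamma$ are $(\frac19,\frac49,\frac79)$, and all its nontrivial powers have age at least 1. Thus $E^3/\langle\gamma\rangle$ has canonical singularities and a torsion canonical class. It is birational to $X/\langle\alpha\rangle$, which is therefore not uniruled.
\end{example}

\section{Finiteness of the deformation types}

We use two boundedness theorems.

\begin{Theorem}[Han, Jiang]\label{HJ}
Fix positive integers $d$ and $l$. There is a projective morphism of schemes of finite type with the following property. Let $(Y,\Delta)$ be a projective klt pair of dimension $d$ such that $Y$ is rationally connected and $-l(K_Y+\Delta)$ is Cartier and nef. Then $Y$ is isomorphic in codimension one to a normal fiber of this morphism.
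\end{Theorem}
\begin{proof}
(see \cite{HJ}, Theorem 1.2)
\end{proof}

\begin{Theorem}[Martinelli, Schreieder, Tasin]\label{MST}
Consider projective klt pairs $(Y,\Delta)$ of fixed dimension, with coefficients in a fixed finite set, such that $K_Y+\Delta$ is nef and big of fixed volume. These pairs form a bounded family.
\end{Theorem}
\begin{proof}
(see \cite{MST})
\end{proof}

\begin{pkt}\label{model}
Let $n\geq1$, let $\alpha$ be a maximal automorphism satisfying \eqref{norm}, and put $C=\langle\alpha\rangle$. Let $(Y,\Delta)$ be the quotient pair. The $C$-invariant form $\Omega^{\otimes12}$ shows that $12(K_Y+\Delta)\sim0$. By Theorems \ref{RC} and \ref{HJ}, $Y$ is isomorphic in codimension one to a normal fiber $Y_0$ of a projective morphism which does not depend on $(X,\alpha)$. In particular $Y_0$ has a very ample divisor $H$ for which $H^3$ is bounded independently of $(X,\alpha)$.
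\end{pkt}

A large subgroup of $C$ might act trivially on $H^3(X,\C)$. So the following bound does not follow from Theorem \ref{rohde}.

\begin{lemma}\label{order}
In the situation of \ref{model}, the order of $C$ is bounded independently of $(X,\alpha)$.
\end{lemma}
\begin{proof}
An element of $C$ which fixes a divisor pointwise has the same order as its eigenvalue on $\Omega$, and this order divides $m$. Since $C$ is cyclic, these elements generate a subgroup $I$ of order at most $m$. The normalization of $Y_0$ in the function field of $X/I$ is unramified in codimension one. By purity of the branch locus it is \'etale over the smooth locus $Y_0^{\rm reg}$. Thus $C/I$ is a quotient of the full homology group $H_1(Y_0^{\rm reg},\Z)$, including its torsion.

This group is finite. Indeed, $Y$ and $Y_0$ share a smooth open subset $Y^\circ$ whose complements have codimension at least 2. Its preimage in $X$ also has a complement of codimension at least 2. Therefore
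$$H^1(Y_0^{\rm reg},\Q)=H^1(Y^\circ,\Q)=H^1(X,\Q)^C=0.$$
After a finite stratification of the base of the morphism in Theorem \ref{HJ}, the smooth loci of the fibers form topologically locally trivial families (see \cite{Ve}, Corollaire 5.1). Hence only finitely many groups $H_1(Y_0^{\rm reg},\Z)$ occur.
\end{proof}

\begin{Theorem}\label{finite}
There are finitely many deformation types of Calabi-Yau 3-manifolds with the following property. Every Calabi-Yau 3-manifold $X$ with $h^{2,1}(X)>0$, which has a non-real maximal automorphism of finite order, is connected by flops to a manifold of one of these types.
\end{Theorem}
\begin{proof}
We may assume \eqref{norm} and use the notation of \ref{model}. Let $X_0$ be the normalization of $Y_0$ in the function field of $X$. It is isomorphic to $X$ in codimension one, so $\Omega$ generates its canonical sheaf. As $\Omega$ is regular on every smooth projective model, $X_0$ has canonical singularities. Let $X^+\to X_0$ be a small projective $\Q$-factorialization (see \cite{BCHM}, Corollary 1.4.3).

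A divisor which is exceptional over $X^+$ is also exceptional over the smooth variety $X$, so $\Omega$ vanishes along it. Thus $X^+$ is terminal. Birational $\Q$-factorial terminal minimal 3-folds are connected by flops and have the same analytic singularities (see \cite{Ko}, Section 4). Therefore $X^+$ is a smooth Calabi-Yau 3-manifold, connected to $X$ by flops.

The pullback of $|H|$ to $X^+$ is free of base points. A general member $A$ is smooth, nef and big, and $A^3=|C|\cdot H^3$. By \ref{model} and Lemma \ref{order}, the integer $A^3$ takes only finitely many values. The pair $(X^+,\frac12A)$ is klt, and its log canonical divisor is nef and big of volume $A^3/8$. By Theorem \ref{MST} the manifolds $X^+$ lie in a bounded family. Hence they belong to finitely many deformation types.
\end{proof}

\end{document}
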